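\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{myproof}{\begin{proof}}{\qed\end{proof}}
\newenvironment{proc}[1]
 {\par\medskip\hrule\nobreak\medskip\noindent\textbf{Procedure:} \texttt{#1}\begin{enumerate}}
 {\end{enumerate}\hrule\medskip}

\title{A Short Proof for the Polynomial Cases of the Weighted Efficient Domination Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An \emph{efficient dominating set} (\emph{e.d.}) of a graph is a set of vertices whose closed neighborhoods partition the vertex set. The \emph{Weighted Efficient Domination} (WED) problem asks for such a set of minimum weight. Brandst\"adt, Milani\v c and Nevries proved that WED has robust polynomial time algorithms for $(P_2+P_4)$-free, $P_5$-free, $\{P_6,S_{1,2,2}\}$-free and $\{2P_3,S_{1,2,2}\}$-free graphs, and a linear time algorithm for $2P_2$-free graphs.

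We give a short, self-contained proof. The first four classes are handled by the same two elementary lemmas, all in time $O(nm)$, and the fifth by a degree comparison. Neither modular decomposition nor cographs are needed. Each algorithm either solves WED or exhibits a forbidden induced subgraph.
\end{abstract}

\noindent{\small\textbf{Keywords}: efficient domination; forbidden induced subgraphs; polynomial time algorithm; robust algorithm.}

\section{Introduction}

The Exact Cover problem asks whether a ground set can be partitioned into members of a given set family. Applied to the closed neighborhoods of a graph $G=(V,E)$, it becomes a domination problem. Say that $v$ \emph{dominates} the vertices of its closed neighborhood $N[v]$, and call $D\subseteq V$ an \emph{efficient dominating set} (\emph{e.d.}) if $|N[v]\cap D|=1$ for all $v\in V$. These sets are the perfect codes of Biggs~\cite{Biggs}. We study the following problem.

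\begin{center}
\fbox{\parbox{0.85\linewidth}{
{\sc Weighted Efficient Domination (WED)}\\[.8ex]
\begin{tabular}{rl}
{\em Instance:} & A graph $G=(V,E)$ with weights $\omega:V\to\mathbb{N}$.\\
{\em Task:} & Return a lightest e.d.\ of $G$, or report that none exists.
\end{tabular}}}
\end{center}

We write $P_k$ for the path on $k$ vertices, $F+F'$ for a disjoint union, and $2F$ for $F+F$. The graph $S_{1,2,2}$ is a $P_5$ with a pendant vertex attached to its midpoint. A graph is \emph{$\mathcal F$-free} if none of its induced subgraphs belongs to $\mathcal F$. An algorithm for a graph class is \emph{robust}~\cite{Spinrad} if, on every input graph, it either solves the problem or correctly reports that the graph is outside the class.

Deciding whether an e.d.\ exists is \NP-complete, even for $2P_3$-free graphs and for $S_{1,2,2}$-free graphs (see \cite{YenLee,BMN}). The main result of Brandst\"adt, Milani\v c and Nevries~\cite{BMN} is a list of tractable classes. We prove it in the following form, where the input graph is connected and has $n$ vertices and $m$ edges. (A disconnected graph is treated one component at a time.)

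\begin{theorem}\label{main}
The WED problem has a robust algorithm with running time
\begin{enumerate}
\item[$(i)$] $O(nm)$ for $(P_2+P_4)$-free graphs;
\item[$(ii)$] $O(nm)$ for $P_5$-free graphs and for $\{P_6,S_{1,2,2}\}$-free graphs;
\item[$(iii)$] $O(nm)$ for $\{2P_3,S_{1,2,2}\}$-free graphs;
\item[$(iv)$] $O(n+m)$ for $2P_2$-free graphs.
\end{enumerate}
An algorithm that rejects its input returns a forbidden induced subgraph.
\end{theorem}

The bounds in~\cite{BMN} are the same, except that they are $O(n^2m)$ for $\{P_6,S_{1,2,2}\}$-free graphs and $O(n^5)$ for $\{2P_3,S_{1,2,2}\}$-free graphs. The proofs there describe, class by class, the components of the graph lying far from one solution vertex.

The closest later work is by Brandst\"adt and Giakoumakis~\cite{BG} (see also \cite{BGM,Nevries}), who shortened those descriptions by passing to prime graphs through modular decomposition. With $\delta$ the minimum degree, their bounds are $O(\delta m)$ in cases $(i)$ and $(ii)$, and $O(\delta n^3)$ in case $(iii)$. For $P_5$-free graphs, modular decomposition even gives linear time~\cite{B}. Our bound is better in case $(iii)$ and weaker in cases $(i)$ and $(ii)$. Those faster algorithms, however, may stop with the answer that $G$ has no e.d.\ \emph{or} is outside the class. WED is also polynomial for all $P_6$-free graphs~\cite{LPL,BM}, by much longer proofs and with larger exponents.

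Our proof does not describe the components at all. It keeps a set of candidate vertices and shows that an edge between two candidates either eliminates a candidate or yields a forbidden subgraph. Once no edge is left, every candidate is forced into the solution.

Several ingredients are borrowed. The distance levels of a solution vertex, and the copies of $S_{1,2,2}$ and $P_6$ in Lemma~\ref{exclusion} and Section~\ref{sec:P6}, occur in~\cite{BMN}. Starting at a vertex of minimum degree is taken from~\cite{BG}, and our removal of twins is the simplest case of the reduction used there. That paper also guesses a few solution vertices so that the remaining candidates are independent, and hence forced, to solve WED for $(P_5+P_2)$-free graphs and for $P_6$-free graphs with a fourth distance level. Guessing the dominator of a vertex in the second level appears in~\cite{BM}. What we add is that two guesses suffice, that a pair of guesses can be tested robustly in time $O(n)$, and that one local test can replace the structural analysis.

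Section~\ref{sec:basic} contains the two lemmas, and Sections~\ref{sec:P2P4}--\ref{sec:2P2} prove parts $(i)$--$(iv)$ of Theorem~\ref{main}. Section~\ref{sec:bounded}, which is independent of the rest, treats the remaining polynomial case of~\cite{BMN}, in which solution vertices must have degree at most~$2$. We do not revisit the hardness result of that paper.

\section{Basic Notions and Results}\label{sec:basic}

Graphs are finite and simple. A vertex \emph{sees} its neighbors and \emph{misses} the other vertices, and it is \emph{universal} if it dominates $V$. Distance is denoted by $\dist$. Any two vertices of an e.d.\ are at distance at least $3$. Thus, if $G$ has a universal vertex, the e.d.s are exactly the sets consisting of one universal vertex.

For a fixed vertex $v$, put
\[
N_i=\{z\in V \mid \dist(v,z)=i\}\qquad\text{and}\qquad R=N_3\cup N_4\cup\cdots .
\]
We constantly use that no vertex of $N[v]$ sees a vertex of $R$. A set $Z\subseteq R$ is a \emph{candidate set} if every e.d.\ containing $v$ is a subset of $\{v\}\cup Z$. In particular, $R$ is a candidate set. To \emph{settle} $v$ is to find a lightest e.d.\ among those containing $v$, or to establish that there is none.

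\subsection*{An Algorithmic Framework for the WED Problem}

The algorithms for $(i)$--$(iii)$ begin with the same preprocessing, which takes time $O(nm)$.

Call $a$ and $b$ \emph{twins} if $N[a]=N[b]$. We find all twins by comparing two rows of the adjacency matrix for every edge, and keep only one lightest vertex from each class of twins. Twins dominate, and are dominated by, the same vertices. Hence the remaining induced subgraph is connected and has no two distinct twins, it has an e.d.\ if and only if $G$ has one, and its lightest e.d.s are lightest e.d.s of $G$. From now on $G$ denotes this subgraph, and we may assume that it has no universal vertex.

The ends of every edge can now be named $a$ and $b$ so that there is a vertex $y\in N[b]\setminus N[a]$. We store one such induced path $(a,b,y)$ and call it \emph{the $P_3$ of the edge}. Finally, we compute all distances by breadth-first search.

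Let $v_0$ be a vertex of minimum degree $\delta$. Every e.d.\ meets $N[v_0]$, so we solve WED by settling each $v\in N[v_0]$ and returning the lightest e.d.\ found, if any. Since $(\delta+1)n^2\le(2m+n)n=O(nm)$, parts $(i)$--$(iii)$ reduce to the following task:
\begin{equation}\label{task}
\text{given $v$, settle $v$ or find a forbidden induced subgraph, in time $O(n^2)$.}
\end{equation}

Fix $v$. The first lemma completes a solution from a candidate set.

\begin{lemma}\label{completion}
Given a candidate set $Z$, in time $O(n^2)$ one can either settle $v$, or find an induced path $(v,w,x,u)$ and an edge $ab$ of $G[Z]$ such that $a$ and $b$ are at distance at least $3$ from both $v$ and $u$. In the latter case $a,b,v,w,x,u$ induce a $P_2+P_4$.
\end{lemma}

\begin{myproof}
Fix $x\in N_2$ and a common neighbor $w$ of $v$ and $x$. In an e.d.\ containing $v$, the vertex $x$ is dominated by some $u\in N(x)\cap Z$. We try each such $u$. The path $(v,w,x,u)$ is a shortest path and so is induced. Every e.d.\ containing $v$ and $u$ is a subset of
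\[
D_u=\{v,u\}\cup\{z\in Z\mid \dist(u,z)\ge3\}.
\]
Starting with all vertices unmarked, process the vertices $z\in D_u$ one at a time.
\begin{itemize}
\item If $z$ has a neighbor in $D_u$, return this edge and the path. The edge is as required, because $v$ and $u$ have no neighbors in $D_u$.
\item Otherwise no other vertex of $D_u$ dominates $z$, so $z$ lies in every e.d.\ containing $v$ and $u$. Mark the vertices of $N[z]$. If some vertex is marked for the second time, there is no such e.d., and we move on to the next $u$.
\end{itemize}
If all of $D_u$ is processed, then $D_u$ is the only possible e.d.\ containing $v$ and $u$, and it is an e.d.\ exactly when all vertices are marked. Thus, if no edge is returned, we find all e.d.s containing $v$ and can choose a lightest one.

For a fixed $u$, the closed neighborhoods we scan are pairwise disjoint, except possibly for the last one. So each $u$ takes time $O(n)$. The last assertion holds because each of $v,w,x,u$ lies in $N[v]\cup N[u]$.
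\end{myproof}

The second lemma shrinks a candidate set. Let $(a,b,y)$ be an induced path with $a,b\in R$, so that $y\in N_2\cup R$. An \emph{extension} of this path is a vertex $t\in N(y)\cap R$ with $\dist(a,t)=3$. We can search for an extension in time $O(n)$.

\begin{lemma}\label{exclusion}
Let $(a,b,y)$ be an induced path with $a,b\in R$.
\begin{enumerate}
\item[$(i)$] If it has no extension, then no e.d.\ contains both $v$ and $a$.
\item[$(ii)$] If $t$ is an extension, then $(a,b,y,t)$ is an induced path. If also $y\in N_2$, and $w$ is a common neighbor of $v$ and $y$, then $v,w,y,b,a,t$ induce an $S_{1,2,2}$.
\end{enumerate}
\end{lemma}

\begin{myproof}
$(i)$ Suppose that an e.d.\ contains $v$ and $a$, and let $t$ be its vertex dominating $y$. Neither $v$ nor $a$ dominates $y$, so $t$ is at distance at least $3$ from both. As $\dist(a,y)=2$, we have $t\ne y$, and $t$ is an extension.

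$(ii)$ The path $(a,b,y,t)$ is a shortest path. If $y\in N_2$, then $v$ misses $y$, and $v,w$ miss $a,b,t\in R$. Hence $(v,w,y,b,a)$ is an induced path on which $t$ sees only the midpoint.
\end{myproof}

\section{The WED Problem for $(P_2+P_4)$-Free Graphs}\label{sec:P2P4}

Apply Lemma~\ref{completion} with $Z=R$. In time $O(n^2)$, it settles $v$ or returns an induced $P_2+P_4$. This is (\ref{task}), and Theorem~\ref{main}$(i)$ follows.

\section{The WED Problem for $P_5$-Free and $\{P_6,S_{1,2,2}\}$-Free Graphs}\label{sec:P6}

Both $P_6$ and $S_{1,2,2}$ contain an induced $P_5$, so one procedure serves both classes. It removes candidates until no edge between candidates remains.

\begin{proc}{Settle-$\{P_6,S_{1,2,2}\}$-Free}
\item[(a)] If $N_5\neq\emptyset$, reject $G$.
\item[(b)] For each $a\in N_4$, choose a path $(a,b,y)$ with $b\in N_3$ and $y\in N_2$. If it has an extension, reject $G$.
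\item[(c)] Set $Z:=N_3$. For each edge whose ends are both still in $Z$, take its $P_3$ $(a,b,y)$. If this path has an extension, reject $G$. Otherwise delete $a$ from $Z$.
\item[(d)] Apply Lemma~\ref{completion} to $Z$.
\end{proc}

\begin{lemma}\label{lem:P6}
In time $O(n^2)$, the procedure settles $v$ or finds an induced $P_6$ or $S_{1,2,2}$.
\end{lemma}

\begin{myproof}
\emph{Correctness:} If $G$ is not rejected, then $Z$ is a candidate set by Lemma~\ref{exclusion}$(i)$. It is independent after step (c), so step (d) settles $v$.

A rejection in step (a) gives a $P_6$, namely a shortest path from $v$ to $N_5$. A rejection with $y\in N_2$ gives an $S_{1,2,2}$ by Lemma~\ref{exclusion}$(ii)$. There remains a rejection in step (c) with an induced path $(a,b,y,t)$ inside $R$. Since $a\in N_3$, there is a shortest path $(v,w,x,a)$. The vertices $v,w$ miss $a,b,y,t$, and $x$ misses $t$ because $\dist(a,t)=3$.
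\begin{itemize}
\item If $x$ sees $y$, then $(v,w,x,y,t)$ and $a$ induce an $S_{1,2,2}$.
\item If $x$ misses $y$ and sees $b$, then $(v,w,x,b,y,t)$ is an induced $P_6$.
\item If $x$ misses $y$ and $b$, then $(v,w,x,a,b,y)$ is an induced $P_6$.
\end{itemize}

\emph{Time bound:} We pass through the edges once. Each search for an extension eliminates a vertex or ends the procedure, so there are at most $n$ searches, each taking time $O(n)$.
\end{myproof}

By (\ref{task}), this proves Theorem~\ref{main}$(ii)$.

\section{The WED Problem for $\{2P_3,S_{1,2,2}\}$-Free Graphs}\label{sec:2P3}

Here we test only those edges whose $P_3$ leaves $R$.

\begin{proc}{Settle-$\{2P_3,S_{1,2,2}\}$-Free}
\item[(a)] Set $Z:=R$. For each edge whose ends are both still in $Z$ and whose $P_3$ $(a,b,y)$ has $y\in N_2$, search for an extension. If there is one, reject $G$. Otherwise delete $a$ from $Z$.
\item[(b)] Apply Lemma~\ref{completion} to $Z$. If it does not settle $v$, reject $G$.
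\end{proc}

\begin{lemma}
In time $O(n^2)$, the procedure settles $v$ or finds an induced $2P_3$ or $S_{1,2,2}$.
\end{lemma}

\begin{myproof}
\emph{Correctness:} By Lemma~\ref{exclusion}, step (a) finds an $S_{1,2,2}$ or ends with a candidate set $Z$. Suppose that step (b) returns a path $(v,w,x,u)$ and an edge of $G[Z]$, and let $(a,b,y)$ be the $P_3$ of this edge. Then $a,b$ miss $v,w,x,u$. Since the edge survived step (a), we have $y\in R$, so $y$ misses $v$ and $w$. It also misses $u$, because $\dist(b,u)\ge3$.
\begin{itemize}
\item If $x$ misses $y$, then $(v,w,x)$ and $(a,b,y)$ induce a $2P_3$.
\item If $x$ sees $y$, then $(v,w,x,y,b)$ and $u$ induce an $S_{1,2,2}$.
\end{itemize}

\emph{Time bound:} As in Lemma~\ref{lem:P6}, there are at most $n$ searches.
\end{myproof}

By (\ref{task}), this proves Theorem~\ref{main}$(iii)$.

\section{The WED Problem for $2P_2$-Free Graphs}\label{sec:2P2}

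For linear time we omit the preprocessing and show that nothing has to be guessed. We may assume that $G$ has no universal vertex, so every e.d.\ has at least two vertices. Let $v$ have minimum degree $\delta$, and put $M=V\setminus N[v]$. For each $z\in M$ that has a neighbor in $M$, fix one such neighbor $z'$.

\begin{proc}{Solve-$2P_2$-Free}
\item[(a)] If some $w\in N(v)$ misses both vertices of some pair $z,z'$, reject $G$.
\item[(b)] If $G[R]$ has an edge, reject $G$.
\item[(c)] Return $\{v\}\cup R$ if it is an e.d. Otherwise report that $G$ has no e.d.
\end{proc}

\begin{lemma}
In time $O(n+m)$, the procedure solves WED or finds an induced $2P_2$.
\end{lemma}

\begin{myproof}
\emph{Correctness:} In step (a), the edges $vw$ and $zz'$ induce a $2P_2$. In step (b), so do an edge of $G[R]$ and any edge at $v$. Assume that $G$ passes both steps, and let $D$ be an e.d.

Suppose that $v\notin D$. Let $w\in D$ dominate $v$, and take $z\in D\setminus\{w\}$. Then $z\in M$, and $w$ misses all of $N[z]$. Since $w\in N(v)\setminus N(z)$ and $|N(z)|\ge|N(v)|$, the vertex $z$ has a neighbor outside $N(v)$, which must lie in $M$. So $z'$ is defined and step (a) would have rejected $G$, a contradiction. Hence $v\in D$ and $D\subseteq\{v\}\cup R$. The latter set is independent, so it equals $D$.

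\emph{Time bound:} Step (a) takes time $O(n)$ for each $w$, after marking $N(w)$, and $\delta n\le2m$. The remaining work is linear.
\end{myproof}

This proves part $(iv)$ and completes the proof of Theorem~\ref{main}.

\section{A Polynomial Time Algorithm for the $2$-Bounded WED Problem}\label{sec:bounded}

In the \emph{$2$-bounded} WED problem, only vertices of degree at most $2$ may be used. The thirteen-step algorithm of~\cite{BMN} can be replaced by one assignment problem. We use the classical fact that a minimum weight perfect matching of a bipartite graph, if one exists, can be found in polynomial time~\cite{Kuhn}.

\begin{theorem}[\cite{BMN}]
The $2$-bounded WED problem has a polynomial time algorithm.
\end{theorem}

\begin{myproof}
Let $X$ be the set of vertices of degree at most $2$, and let $Y=V\setminus X$. We must choose an e.d.\ in each component of $G[X]$ so that every vertex of $Y$ is dominated exactly once. A cycle of $G[X]$ is a component of $G$ with at most three e.d.s, and is solved by inspection.

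All other components are paths, and an e.d.\ of a path consists of every third vertex, starting at the first or the second. As observed in~\cite{BMN}, a path on $k$ vertices therefore has a unique e.d.\ unless $k\equiv2\pmod3$. In that case it has two, which we call its \emph{options}. Each option contains exactly one end of the path and so dominates at most one vertex of $Y$.

Select all the unique e.d.s. If they dominate a vertex of $Y$ twice, there is no solution. Otherwise let $Y'$ be the undominated part of $Y$, and let $p$ be the number of paths with two options. We need $p\ge|Y'|$. Form a bipartite multigraph with these paths on one side, and with $Y'$ and $p-|Y'|$ dummy vertices on the other. An option dominating $y\in Y'$ joins its path to $y$. An option dominating no vertex of $Y$ joins its path to every dummy vertex. Other options are discarded, and each edge receives the weight of its option. The valid choices of options are exactly those given by perfect matchings, and the weights agree.
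\end{myproof}

\end{document}
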